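\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Gradient estimates with coefficients unbounded near the boundary]{Gradient estimates for nonautonomous parabolic problems with coefficients unbounded near the boundary}
\author{Claude}
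\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniform gradient estimates for nonautonomous parabolic problems in unbounded domains, under Dirichlet, Neumann and time dependent oblique boundary conditions. The coefficients need not be bounded near the boundary. There, only the normal component of the drift is restricted in size: from one side for the Dirichlet problem, from the other for the Neumann problem, and from both in general. The Jacobian matrix of the drift may be as large as the potential. Examples show that none of the bounds on the normal component can be omitted, and that the potential cannot be replaced by a larger multiple of it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^d$ be a possibly unbounded smooth domain and let $I$ be an open right halfline or $\R$. For $s\in I$ and $f\in C_b(\Om)$ we consider the problem
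\begin{equation}\label{P}
\left\{\begin{array}{ll}
D_tu=\A u:={\rm Tr}(QD^2_xu)+\ip{b}{\nabla_xu}-cu&\text{in }(s,+\infty)\times\Om,\\[1mm]
\B u:=\ip{\beta}{\nabla_xu}+\gamma u=0&\text{on }(s,+\infty)\times\partial\Om,\\[1mm]
u(s,\cdot)=f&\text{in }\Om,
\end{array}\right.
\end{equation}
whose coefficients depend on $(t,x)$, with $Q$, $b$, $c$ possibly unbounded. We write $G_\B(t,s)f$ for its bounded classical solution and study the estimate
\begin{equation}\label{GE}
\|\nabla_xG_\B(t,s)f\|_\infty\le\frac{C_{s,T}}{\sqrt{t-s}}\|f\|_\infty,\qquad t\in(s,T],\quad f\in C_b(\Om).
\end{equation}

For autonomous operators with $Q\in C^1_b$, this estimate is due to Fornaro, Metafune and Priola \cite{FMP} under Dirichlet conditions, and to Bertoldi, Fornaro and Lorenzi \cite{BF,BFL} under Neumann conditions. The Neumann problem has also been studied by probabilistic methods: see \cite{W07,CTT} for manifolds with nonconvex boundary, \cite{W23} for singular perturbations of Lipschitz drifts with bounded normal component, and \cite{CL} for $x$-dependent bounds when the curvature is unbounded from below.

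For general first-order boundary operators and unbounded coefficients, the best result known to us is that of Angiuli and Lorenzi \cite[Thm.~5.3]{AL}. With $\eta$ the least eigenvalue of $Q$, their structural conditions read
\begin{equation}\label{AL}
|\nabla_xq_{ij}|\le M_1\eta,\qquad|\nabla_xc|\le L_1+L_2c,\qquad\ip{J_xb\,\xi}{\xi}\le(L_3+L_4c)|\xi|^2.
\end{equation}
They prove \eqref{GE} when $L_4<1/2$, $\partial\Om$ is of class $C^{3+\alpha}$, $\B$ is independent of $t$ with $\beta\in C^{2+\alpha}$ and $\gamma\in C^{1+\alpha}$, and $Q$, $b$, $c$ are \emph{bounded} and uniformly H\"older continuous in $x$ in a strip around $\partial\Om$. The last assumption lets them use Schauder theory in the strip.

It is natural to ask whether \eqref{AL} alone implies \eqref{GE}. We show that it does not, and that the obstruction coming from the drift lies only in its normal component. Let $r$ be the distance from $\partial\Om$ and suppose, for this discussion, that $|Q|\le M\eta$ in the strip. Theorem \ref{main} gives \eqref{GE} for every $L_4\le1$ under the following condition in the strip.
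\begin{center}
\begin{tabular}{lll}
boundary condition&condition on the drift&counterexamples without it\\\hline
Dirichlet&$\ip{b}{\nabla r}\le M\eta$&Example \ref{exD}\\
Neumann&$\ip{b}{\nabla r}\ge-M\eta$&Example \ref{exN}\\
Robin, oblique&$|\ip{b}{\nabla r}|\le M\eta$&Examples \ref{exN}, \ref{exR}
\end{tabular}
\end{center}
Thus $\eta$, $c$ and the tangential part of $b$ may be unbounded along $\partial\Om$. Moreover, $\partial\Om$ need only be of class $C^{2+\alpha}$, $\B$ may depend on $t$, and no derivative of $Q$, $\beta$ or $\gamma$ enters the estimate. The range $L_4\le1$ is optimal (Example \ref{exL}). The condition $|Q|\le M\eta$ is not needed for the Dirichlet problem, but cannot be omitted in the other two cases (Example \ref{exQ}).

The main novelties are the third line of the table and the sharp range of $L_4$. The form of the two one-sided conditions is known: the first goes back to \cite{FMP}, and the second appears in the Riemannian setting \cite{W07,CTT}. Potentials that exactly compensate the expansion of the drift are used in \cite{DP,CL}, where they lead to bounds that depend on $x$.

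The proof starts from the doubling of variables of Ishii and Lions \cite{IL}, in the form that corresponds to coupling by reflection \cite{PW,PP}, and from Wang's conformal change of metric \cite{W07}. A weight depending on the solution lets us reach $L_4=1$. For oblique conditions we add a multiple of $|r(x)-r(y)|$ to the test function. The usual ways of smoothing this term produce errors of the size of $|b|$, so we keep its corner. If the maximum falls on the corner, we replace the second derivative test by a coupling of two reflected diffusions, run for a short time. The key fact is that their boundary local times almost cancel, although the direction of reflection seen by the particles may oscillate arbitrarily fast. To prove it we freeze the coefficients along integral curves of the drift, as in \cite{KP}, and use a one-step Gaussian approximation in the spirit of Fournier and Printems \cite{FP}.

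Section \ref{s2} contains the assumptions and the properties of the coupling. Section \ref{s3} is devoted to the gradient estimates and Section \ref{s4} to the examples. Three technical lemmas are proved in the appendix.

\medskip\noindent{\bf Notations.}
The function $r$ is the signed distance from $\partial\Om$, positive in $\Om$, so that $\nu=-\nabla r$ is the outward normal. We set $\Om_\delta=\{x\in\Ob:r(x)<\delta\}$ and $\A_0=\A+c$. Vectors and matrices carry the Euclidean norm. For random variables, $\|\cdot\|_p$ is the norm of $L^p(\PP)$. Results of \cite{AL} are numbered as in the arXiv version.

\section{Main assumptions and preliminaries}\label{s2}

The following standing assumptions are those of \cite{AL}. They make \eqref{P} well posed.

\begin{hyp}\label{H0}
\begin{enumerate}[\rm(i)]
\item $\partial\Om$ is uniformly of class $C^{2+\alpha}$ for some $\alpha\in(0,1)$; $q_{ij},b_i,c\in C^{\alpha/2,\alpha}_{\rm loc}(\overline{I\times\Om})$; $c_0:=\inf c\ge0$; $Q$ is symmetric and its least eigenvalue $\eta$ has positive infimum.
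\item Either $(\beta,\gamma)\equiv(0,1)$, or $\beta_i,\gamma\in C^{(1+\alpha)/2,1+\alpha}_{\rm loc}(\overline I\times\partial\Om)$, $|\beta|\equiv1$, $\gamma$ is bounded from below, and $\ip\beta\nu$ has positive infimum on compact time intervals.
\item For each bounded interval $J\subset I$ there are $\lambda>0$ and a positive $\varphi\in C^2(\overline{J\times\Om})$, tending to $+\infty$ as $|x|\to+\infty$ uniformly in $t$, such that $D_t\varphi-\A\varphi+\lambda\varphi>0$ and $\B\varphi\ge0$.
\item If $\gamma$ takes negative values, there is a bounded $\phi\in C^{2+\alpha}_{\rm loc}(\Ob)$ with positive infimum such that $\A\phi/\phi$ is bounded from above and $\B\phi\ge0$.
\end{enumerate}
\end{hyp}

By \cite[Thms.~3.4, 3.7]{AL}, problem \eqref{P} then has a unique bounded classical solution, which belongs to $C^{1,2}((s,+\infty)\times\Ob)$. The operators $G_\B(t,s)$ are positive, and their norms grow at most exponentially in $t-s$. If $\gamma\ge0$, then $\|G_\B(t,s)\|\le e^{-c_0(t-s)}$, and bounded classical subsolutions with nonpositive initial datum are nonpositive \cite[Prop.~3.2]{AL}.

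Now let $J=(s,T]$ or $J=(s,+\infty)$. Fix $M\ge1$, and $\delta\in(0,1]$ so small that $r\in C^2_b(\{|r|<2\delta\})$. The next two sets of conditions are required for every $t\in J$, and we omit $t$ from the notation.

\begin{hyp}\label{H1}
For all $x,y\in\Ob$ with $|x-y|\le\delta$:
\begin{enumerate}[\rm(i)]
\item $\eta\ge1/M$ and $|Q(x)-Q(y)|\le M\eta(x)|x-y|^\alpha$;
\item $|c(x)-c(y)|\le M\eta(x)+Mc(x)|x-y|$;
\item $b=b^0+b^1$, where $|b^1|\le M\eta$, $b^0\in C^1(\Om)\cap C(\Ob)$ and
\[
\ip{J_xb^0\,\xi}{\xi}\le(M\eta+c)|\xi|^2\quad\text{in }\Om,\qquad\xi\in\R^d.
\]
\end{enumerate}
\end{hyp}

\begin{hyp}\label{H2}
One of the following conditions holds.
\begin{enumerate}
\item[\rm(D)] $\B u=u$, and $\A_0r\le M\ip{Q\nabla r}{\nabla r}$ in $\Om_\delta$.
\item[\rm(N)] $\B u=\partial_\nu u$, and either $\Om$ is convex, or $|Q|\le M\eta$ and $\ip b{\nabla r}\ge-M\eta$ in $\Om_\delta$.
\item[\rm(O)] $|Q|\le M\eta$ and $|\ip b{\nabla r}|\le M\eta$ in $\Om_\delta$, while on $\partial\Om$
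\[
\ip\beta\nu\ge1/M,\qquad|\gamma|\le M,\qquad|\beta(x)-\beta(y)|+|\gamma(x)-\gamma(y)|\le M|x-y|^\alpha.
\]
\end{enumerate}
\end{hyp}

\begin{rmk}\label{compare}
Nearby points $x,y\in\Om$ are joined in $\Om$ by a curve of length at most $C|x-y|$. Hence, by Gronwall's lemma, \eqref{AL} with $L_4\le1$ implies Hypotheses \ref{H1}. If $Q$ and $b$ are bounded in $\Om_\delta$, all the conditions on them in Hypotheses \ref{H2} hold. Theorem \ref{main} therefore contains \cite[Thms.~5.3, 5.4]{AL}, with one proviso. In \cite[Hyp.~5.1(v)]{AL} the function $\gamma$ is only required to be bounded and locally $C^{1+\alpha}$, but the proof uses Schauder estimates that are uniform along $\partial\Om$. We read that hypothesis as a uniform one; Example \ref{exR}(c) shows that some uniformity is necessary. We do not claim to cover \cite[Thm.~5.7]{AL}, which treats the Robin problem in a halfspace under different assumptions.
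\end{rmk}

From now on, $C$ denotes constants that depend only on $d$, $\Om$, $\alpha$, $\delta$ and $M$.

Fix a smooth odd function $\chi$ with $0\le\chi'\le1$, equal to the identity on $[0,\delta/8]$ and constant on $[\delta/4,+\infty)$. Set $\hat r=\chi(r)\in C^2_b(\R^d)$. In case (D), and in case (N) with $\Om$ convex, let $\mu=0$. Otherwise let $\mu=1+\|D^2\hat r\|_\infty$. We denote by $\rho(x,y)$ the distance on $\R^d$ induced by the metric $a^2|dx|^2$, where
\[
a=\exp\big(-\mu(\hat r+\|\hat r\|_\infty)\big)\le1.
\]

For distinct $x,y\in\Ob$ put $e=(x-y)/|x-y|$, $\eta_*=\frac12\min\{\eta(x),\eta(y)\}$, $\sigma_x=(Q(x)-\eta_*{\rm Id})^{1/2}$ and $\sigma_y=(Q(y)-\eta_*{\rm Id})^{1/2}$. Following \cite{PW}, define
\[
\Sigma=\begin{pmatrix}\Sigma_1\\\Sigma_2\end{pmatrix}
=\begin{pmatrix}\sigma_x&\sqrt{\eta_*}\,{\rm Id}\\\sigma_y&\sqrt{\eta_*}\,({\rm Id}-2e\otimes e)\end{pmatrix}
\]
and, on functions of $(x,y)$,
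\[
\LL={\rm Tr}(\Sigma\Sigma^TD^2)+\ip{b(x)}{\nabla_x}+\ip{b(y)}{\nabla_y}.
\]
Since $\Sigma_1\Sigma_1^T=Q(x)$ and $\Sigma_2\Sigma_2^T=Q(y)$, the operator $\LL$ acts as $\A_0$ on functions of $x$ alone or of $y$ alone.

\begin{lemm}\label{coupling}
There are $\delta_0>0$ and $C_0\ge1$, depending only on $d,\Om,\alpha,\delta,M$, such that $\rho\le|x-y|\le C_0\rho$ and the following holds. Let $x,y\in\Ob$ and $0<|x-y|\le\delta_0$; in case {\rm(D)} assume also $r(x)>|x-y|$. Then, with $\eta=\eta(x)$ and $c=c(x)$,
\begin{gather}
\ip{b(x)}{\nabla_x\rho}+\ip{b(y)}{\nabla_y\rho}\le C\eta+c\rho(1+C\rho),\label{drift}\\
\LL\rho\le C\eta\rho^{\alpha-1}+c\rho(1+C\rho),\label{Lrho}\\
\eta/C_0\le|\Sigma^T\nabla\rho|^2\le C\eta,\qquad|\ip{\Sigma^T\nabla\rho}{\Sigma_1^T\nabla_x\rho}|\le C\eta.\label{noise}
\end{gather}
In case {\rm(N)}, $\ip{\nabla_x\rho}{\nu(x)}\ge0$ if $x\in\partial\Om$, and likewise for $y$.
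\end{lemm}

\begin{proof}
Let $\omega:[0,1]\to\R^d$ be the minimizing geodesic from $x$ to $y$. We may assume that $\omega((0,1))\subset\Om$. This follows from Lemma \ref{geo} if $\mu>0$ and is obvious in case (D); if $\Om$ is convex, it holds for $x,y\in\Om$, and boundary points are reached by continuity. For small $\delta_0$, Hypothesis \ref{H1}(i) gives $\eta/2\le\eta(\omega)\le2\eta$.

Put $\xi=\dot\omega/|\dot\omega|$ and $P=a(\omega)\xi$. Then $\nabla_x\rho=-P(0)$ and $\nabla_y\rho=P(1)$, which proves the last assertion. Moreover $a(\omega)|\dot\omega|=\rho$, and the geodesic equation reads $\dot P=-\mu\rho\nabla\hat r(\omega)$. Hence the derivative of $\ip P{b^0(\omega)}$ is
\[
\rho\big(\ip{J_xb^0\,\xi}\xi-\mu\ip{b^0}{\nabla\hat r}\big)\le\rho\big(C\eta+c(1+C\rho)\big).
\]
Integrating, and adding the contribution of $b^1$, we get \eqref{drift}.

Take the scalar product of $Q(x)-Q(y)=\sigma_x(\sigma_x-\sigma_y)+(\sigma_x-\sigma_y)\sigma_y$ with $\sigma_x-\sigma_y$. Since $\sigma_x,\sigma_y\ge\sqrt{\eta_*}$, we obtain $|\sigma_x-\sigma_y|\le C\sqrt\eta\,|x-y|^\alpha$. For $\rho_0=|x-y|$ a direct computation gives
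\begin{gather*}
{\rm Tr}(\Sigma\Sigma^TD^2\rho_0)\le|\sigma_x-\sigma_y|^2/\rho_0,\qquad
|\Sigma^T\nabla\rho_0|^2=|(\sigma_x-\sigma_y)e|^2+4\eta_*,\\
2\ip{\Sigma^T\nabla\rho_0}{\Sigma_1^Te}=|\Sigma^T\nabla\rho_0|^2+\ip{(Q(x)-Q(y))e}e.
\end{gather*}
If $\mu=0$ or $r(x)>\delta/2$, then $\rho$ is a constant multiple of $\rho_0$ near $(x,y)$, and \eqref{Lrho}, \eqref{noise} follow. Otherwise $x,y\in\Om_\delta$, so that $|\Sigma|^2\le C\eta$, and they follow from \eqref{expansion}.
\end{proof}

\section{Gradient estimates}\label{s3}

\begin{thm}\label{main}
Assume Hypotheses \ref{H0}, \ref{H1} and \ref{H2}. There is $C=C(d,\Om,\alpha,\delta,M)$ such that, for all $t\in J$ and $f\in C_b(\Om)$,
\begin{equation}\label{mainest}
\|\nabla_xG_\B(t,s)f\|_\infty\le\frac{C}{\sqrt{\min\{t-s,1\}}}\ \sup_{\max\{s,t-1\}\le\sigma\le t}\big\|G_\B(\sigma,s)|f|\big\|_\infty.
\end{equation}
In particular, \eqref{GE} holds. If $\gamma\ge0$, the supremum is at most $e^{-c_0(t-s-1)^+}\|f\|_\infty$.
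\end{thm}

We deduce the theorem from a comparison between a subsolution and a supersolution at different points.

\begin{prop}\label{two}
Assume that the coefficients are continuous and satisfy Hypotheses \ref{H1} and \ref{H2}, with $c\ge0$ and $\gamma\ge0$. There is $\ell_0=\ell_0(d,\Om,\alpha,\delta,M)\in(0,1)$ with the following property. Let $0<\ell\le\ell_0$ and $J_0=[t_0-2M\ell^2,t_0]\subset J$, and let $U,V\in C^{1,2}(J_0\times\Ob)$ satisfy:
\begin{enumerate}[\rm(a)]
\item $U\le1$, $V\ge0$, $U\le V$, and the set $\{U\ge0\}$ is bounded;
\item $D_tU-\A U\le M\eta|U|$ and $D_tV-\A V\ge-M\eta V$;
\item $\B U\le0\le\B V$; in case {\rm(N)}, $\B U<0$ where $U\ge0$, and $\B V>0$ where $V\le2$.
\end{enumerate}
Then $U(t_0,x)-V(t_0,y)\le C|x-y|/\ell$ for all $x,y\in\Ob$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Splitting $f=f^+-f^-$, we may assume that $f\ge0$. Fix $t_0\in J$, put $s'=\max\{s,t_0-1\}$, and normalize $u=G_\B(\cdot,s)f$ so that $0\le u\le1$ for $t\in[s',t_0]$. Let $\varphi,\lambda$ correspond to this interval. For $\eps>0$ put
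\[
\psi=\eps\big(2e^{(\lambda+1)(t-s')}\varphi-\eps'\vartheta\hat r\big),
\]
where $0\le\vartheta\in C_c^\infty(\R^d)$ equals $1$ wherever $\min_t\eps\varphi\le2$. If $\eps'\in(0,1)$ is small, then $\eps\varphi\le\psi$ and $D_t\psi-\A\psi\ge0$. Moreover $\B\psi\ge0$, and in case (N) the inequality is strict where $\psi\le2$. So $U=u-\psi$ and $V=u+\psi$ satisfy (a)--(c).

In case (O) we multiply $U$ and $V$ by $g=\exp(M^2(\hat r-\|\hat r\|_\infty))$. Define $\tilde\A$ and $\tilde\B$ by replacing $b$ with $b-2M^2Q\nabla\hat r$ and $\gamma$ with $\gamma+M^2\ip\beta\nu\ge0$. For every smooth $w$,
\[
\tilde\B(gw)=g\B w,\qquad\tilde\A(gw)=g\A w+\big(M^2\A_0\hat r-M^4\ip{Q\nabla\hat r}{\nabla\hat r}\big)gw,
\]
and the bracket is bounded in modulus by $C\eta$. Hence the proposition applies to $gU$ and $gV$, with a larger $M$. In the other cases put $g=1$.

Take $\ell=\min\{\ell_0,\sqrt{(t_0-s')/(4M)}\}$ and let $\eps\to0$. Since $\psi\to0$ pointwise, $gu(t_0,\cdot)$ is Lipschitz continuous with constant $C/\ell$. This gives \eqref{mainest}.
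\end{proof}

The rest of the section proves Proposition \ref{two}. Let $B$ be a standard real Brownian motion and set
\begin{gather*}
\kappa=\frac{\alpha^2}{12},\qquad p_0=\frac12\PP\Big(\min_{[0,e^{-2}/C_0]}B\le-2\Big),\\
k=32MC_0,\qquad K=\frac{512MC_0}{\kappa p_0}.
\end{gather*}
Let $K'=M(K+3M)$ in case (O), and $K'=0$ otherwise. The number $\ell_0$ is chosen last, and will be decreased finitely many times. In particular, $2k\ell_0\le1$ and $2C_0\ell_0\le\delta_0$. The function $\Phi(z)=z-z^{1+\kappa}/8$ satisfies, on $(0,2]$,
\begin{equation}\label{Phi}
\tfrac12\le\Phi'\le1,\qquad\Phi''(z)\le-\tfrac\kappa8z^{\kappa-1},\qquad\Phi(z)-z\Phi'(z)=\tfrac\kappa8z^{1+\kappa}.
\end{equation}
For $t\in J_0$ and $x,y\in\Ob$ with $\rho(x,y)\le2\ell$, define
\begin{gather*}
Z=(1+k\rho)U(t,x)-V(t,y),\qquad\zeta=\hat r(x)-\hat r(y),\\
F=Z-K\Phi(\rho/\ell)-K'|\zeta|/\ell-2(t_0-t)/\ell^2.
\end{gather*}
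It suffices to prove that $F\le0$, because the assertion is trivial when $U(t_0,x)<0$ or $\rho>2\ell$.

Suppose that $\sup F>0$. Where $F>0$ we have
\begin{equation}\label{range}
0<U\le1,\qquad0\le V\le2U,\qquad t>t_0-\ell^2,\qquad0<\rho<\ell.
\end{equation}
By (a), $F$ attains its maximum at some point $(t_*,x_*,y_*)$. We denote by $U_0,V_0,Z_0,R$ the values of $U,V,Z,\rho$ there, and put
\[
z=R/\ell\in(0,1),\qquad\Lambda=K\Phi'(z)/\ell-kU_0\in[0,K/\ell].
\]

\subsection{Dirichlet and Neumann boundary conditions}
In this subsection we reach a contradiction unless
\begin{equation}\label{corner}
\text{we are in case (O)},\qquad\zeta(x_*,y_*)=0,\qquad r(x_*)\le\delta/2.
\end{equation}
If \eqref{corner} fails, then $K'|\zeta|$ is of class $C^2$ near $(x_*,y_*)$; note that $\zeta$ vanishes identically there if $r(x_*)>\delta/2$.

\emph{Step 1: $x_*,y_*\in\Om$.} In case (D), fix $t_1\in[t_0-\ell^2,t_0]$ and consider
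\[
\Psi=(t_1-t)/\ell^2+2M(2r/\ell-r^2/\ell^2)\quad\text{in }[t_1-\ell^2,t_1]\times\overline{\Om_\ell}.
\]
Then $U\le\Psi$ on the parabolic boundary. With $q=\ip{Q\nabla r}{\nabla r}\ge\eta\ge1/M$ and $2M\ell\le1$, we have $D_t\Psi-\A\Psi\ge(2Mq-1)/\ell^2>M\eta$. So $U-\Psi$ has no positive maximum, and (a) yields $U(t_1,\cdot)\le4Mr/\ell$. If $r(x_*)\le|x_*-y_*|=R$, we get $\max F\le8Mz-Kz/2<0$. Hence $r(x_*)>|x_*-y_*|$.

In case (N), if $x_*\in\partial\Om$, then Lemma \ref{coupling} gives
\[
\ip{\nabla_xF}\nu=(1+kR)\partial_\nu U-\Lambda\ip{\nabla_x\rho}\nu<0.
\]
This is impossible at a maximum point. The same argument applies to $y_*$.

In case (O), if $x_*\in\partial\Om$, then $\zeta<0$ and $\nabla_x|\zeta|=\nu(x_*)$. As $\ip\beta{\nabla U}\le0$ and $|\nabla_x\rho|\le1$, we find $\ip{\nabla_xF}\beta\le K/\ell-K'/(M\ell)<0$. If $y_*\in\partial\Om$, we find in the same way $\ip{\nabla_yF}\beta\le\gamma V_0+K/\ell-K'/(M\ell)<0$. Both are impossible.

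\emph{Step 2: the interior inequality.} At the maximum point $\nabla F=0$ and $(D_t-\LL)F\ge0$. Write $\eta$ and $c$ for the values at $(t_*,x_*)$. From
\[
(1+kR)\nabla U=\Lambda\nabla_x\rho+K'\ell^{-1}\nabla_x|\zeta|,
\]
\eqref{noise} and, if $K'\ne0$, condition (O), we get
\[
|\ip{\Sigma^T\nabla\rho}{\Sigma_1^T\nabla U}|+K'\ell^{-1}|\LL\zeta|\le C\eta/\ell.
\]
By (b), Hypothesis \ref{H1}(ii) and \eqref{range},
\begin{align*}
(1+kR)(D_t-\A_0)U-(D_t-\A_0)V&\le-cZ_0+(c(y_*)-c)V_0+C\eta\\
&\le-cK\Phi(z)+ckRU_0+C\eta.
\end{align*}
Therefore
\[
0\le-cK\Phi(z)+ckRU_0+\Lambda\LL\rho+\frac K{\ell^2}\Phi''(z)|\Sigma^T\nabla\rho|^2+\frac2{\ell^2}+\frac{C\eta}\ell.
\]
We insert \eqref{Lrho}. Since $\Lambda cR=cKz\Phi'(z)-ckRU_0$, the term $ckRU_0$ cancels; this is the purpose of the weight $1+k\rho$. By \eqref{noise} and \eqref{Phi},
\[
0\le c\Big(-\frac{K\kappa}8z^{1+\kappa}+C\ell z^2\Big)+\frac\eta{\ell^2}\Big(-\frac{K\kappa}{8C_0}z^{\kappa-1}+2M+C\ell^\alpha z^{\alpha-1}\Big).
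\]
For small $\ell_0$ both brackets are negative, a contradiction. This proves the proposition in cases (D) and (N).

\subsection{Oblique and Robin boundary conditions}
We now exclude \eqref{corner}. We use Skorokhod's lemma in the following form. For a continuous path $y$ with $y_0\ge0$ there is a unique decomposition $\xi=y+L\ge0$ in which $L$ is continuous, nondecreasing, starts from $0$ and increases only when $\xi=0$. The map $y\mapsto\xi$ is $2$-Lipschitz in the sup-norm, and $L_t-L_{t_1}\le\sup_{[t_1,t]}|y-y_{t_1}|$.

\emph{Step 1: a change of time.} Let $\mathcal K$ be a compact set containing every $x$ at which $U(t,x)\ge0$ for some $t$. In $\Om_\delta$ put $\tilde b=b+2M\eta\nabla r$, so that $M\eta\le\ip{\tilde b}{\nabla r}\le3M\eta$. By Peano's theorem, the problem
\[
\dot\theta(\sigma)=\tilde b(t_*-\sigma,\theta(\sigma)),\qquad\theta(0)=x_*,
\]
has a solution, and $r$ increases along it. We follow it until one of the quantities
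\begin{equation}\label{clocks}
R^{-2}\int_0^\sigma\eta(t_*-\sigma',\theta)\,d\sigma',\qquad\int_0^\sigma c(t_*-\sigma',\theta)\,d\sigma',\qquad{\rm dist}(\theta(\sigma),\mathcal K)
\end{equation}
reaches $1$. Until then $\theta$ is bounded and $r(\theta)\le\delta/2+3MR^2$. So this does happen, at some $\sigma\le MR^2$, and $t_*-\sigma$ stays in $J_0$.

We take $t=\int_0^\sigma\eta(t_*-\sigma',\theta)\,d\sigma'$ as the new time. It ranges over an interval $[0,S]$ with $S\le R^2$. We regard all functions as functions of the new time, and we divide $Q,b,\tilde b,c,\eta$ by $\eta(t_*-\sigma,\theta(\sigma))$, keeping their names. Apart from $\eta\ge1/M$, the hypotheses and the inequalities of Lemma \ref{coupling} are homogeneous, and so they remain true. Now $\eta(t,\theta_t)=1$, and (b) becomes
\begin{equation}\label{back}
D_tU+\A U\ge-M\eta|U|,\qquad D_tV+\A V\le M\eta V.
\end{equation}
With $m=Z_0-K\Phi(z)>0$, the maximality of $(t_*,x_*,y_*)$ gives
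\begin{equation}\label{max}
Z\le m+2Mz^2+K\Phi(\rho/\ell)+K'|\zeta|/\ell\qquad\text{if }t\in[0,S],\ \rho\le2\ell.
\end{equation}

Put $\bar c_t=c(t,\theta_t)$, $\bar A_t=\int_0^t\bar c\le1$ and $\bar w_t=e^{-\bar A_t}$. Consider the tube
\[
\mathcal T=\{(t,x)\in[0,S]\times\Ob:|x-\theta_t|\le4\sqrt R\}.
\]
For small $\ell_0$ its sections lie in $\Om_\delta$ and have diameter at most $\delta_0$. Moreover, in $\mathcal T$,
\begin{equation}\label{tube}
\tfrac12\le\eta\le2,\qquad|Q|+|\A_0r|+|\A_0\hat r|\le C,\qquad|c-\bar c_t|\le M+4M\sqrt R\,\bar c_t.
\end{equation}

\emph{Step 2: the coupling.} Set $v=-\beta/\ip\beta\nu$ and $\hat\gamma=\gamma/\ip\beta\nu$, and extend them to $\{|r|<2\delta\}$ as constants along the normals. They are bounded and $\alpha$-H\"older continuous in $x$, and $\ip v{\nabla r}=1$. By Lemma \ref{weak} there is a weak solution of
\begin{align*}
dX&=b(t,X)\,dt+\sqrt2\,\Sigma_1(t,X,Y)\,dW+v(t,X)\,dL,&X_0&=x_*,\\
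dY&=b(t,Y)\,dt+\sqrt2\,\Sigma_2(t,X,Y)\,dW+v(t,Y)\,dL',&Y_0&=y_*.
\end{align*}
Here $X,Y\in\Ob$, and $L$, $L'$ increase only when $X$, respectively $Y$, lies on $\partial\Om$. We write $\rho_t,\zeta_t,Z_t$ for the values at $(t,X_t,Y_t)$, and $U_t=U(t,X_t)$, $V_t=V(t,Y_t)$. The solution is considered up to the first time $\tau$ at which
\[
t=S,\quad\text{or}\quad|X_t-\theta_t|=\sqrt R,\quad\text{or}\quad\rho_t\in\{R/2,2R\},\quad\text{or}\quad Z_t=0.
\]
Up to $\tau$ the process stays in a compact set where $b$ and $\Sigma$ are continuous. To apply the lemma, we extend them from this set to bounded continuous functions. For $t\le\tau$ we have $Z_t\ge0$, whence $0\le U_t\le1$ and $0\le V_t\le2U_t$.

We also need a single reflected diffusion $(\tilde Y,\tilde L)$ starting from $y_*$. It solves the same equation with $Q^{1/2}$ in place of $\Sigma_2$, up to the first time $\tilde\tau$ at which $t=S$ or $|\tilde Y_t-\theta_t|=\sqrt R$.

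\emph{Step 3: the particles follow integral curves.} We argue for $X$. The argument also applies to $Y$ and $\tilde Y$, since all three stay within distance $2\sqrt R$ of $\theta$. Let $p\ge2$. We have
\begin{equation}\label{rX}
dr(X)=\A_0r\,dt+\sqrt{2q(t,X)}\,dB+dL,\qquad q=\ip{Q\nabla r}{\nabla r},
\end{equation}
for a Brownian motion $B$, which we continue after $\tau$ by a component of $W$. Skorokhod's lemma and \eqref{tube} give
\begin{equation}\label{L}
\|L_{t\wedge\tau}-L_{t_1\wedge\tau}\|_p\le C_p\sqrt{t-t_1},\qquad0\le t_1\le t.
\end{equation}

Let $\hat\theta$ be an $\F_{t_1}$-measurable integral curve of $\tilde b$, starting at time $t_1$, with graph in $\mathcal T$. Put $\Xi=\rho^2(X,\hat\theta)$. By It\^o's formula, Lemma \ref{geo}, \eqref{drift} and \eqref{tube},
\[
d\Xi\le C(1+\bar c\,\Xi)\,dt+C\sqrt\Xi\,dL+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\Xi\,dt,
\]
where $\mathcal M$ is a martingale. Let $\Xi^*$ be the supremum of $\Xi$ over the times in $[t_1,(t_1+h)\wedge\tau]$ at which $\hat\theta$ is defined. We set $\Xi_{t_1}=\Xi^*=0$ if $\tau<t_1$. Since $\bar A_S\le1$, Gronwall's lemma, \eqref{L} and the Burkholder--Davis--Gundy inequality give
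\[
\|\Xi^*\|_p\le C_p\big(\|\Xi_{t_1}\|_p+h+\sqrt h\,\|\Xi^*\|_p^{1/2}\big).
\]
As $\Xi^*$ is bounded, $\|\Xi^*\|_p\le C_p(\|\Xi_{t_1}\|_p+h)$. The choice $\hat\theta=\theta$, $t_1=0$ shows that
\begin{equation}\label{near}
\Big\|\sup_{t\le\tau}|X_t-\theta_t|\Big\|_2\le CR,\qquad\PP\big(|X_\tau-\theta_\tau|\ge\sqrt R\big)\le CR.
\end{equation}

Next, given $t_1\le S$ and $h>0$, choose a finite $\sqrt h$-net in $\Ob\cap\{|x-\theta_{t_1}|\le2\sqrt R\}$ and an integral curve of $\tilde b$ from each of its points. If such a curve reaches distance $4\sqrt R$ from $\theta$, replace it by $\theta$ from then on. This does not increase the running supremum of its distance from $X$. Indeed, that distance is at least $2\sqrt R$ at the switching time, and at most $2\sqrt R$ afterwards. Let $\hat X$ be the curve that starts nearest to $X_{t_1\wedge\tau}$. It is $\F_{t_1}$-measurable, its graph lies in $\mathcal T$, and
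\begin{equation}\label{forecast}
\big\||X_t-\hat X_t|\one_{\{t<\tau\}}\big\|_p\le C_p\sqrt h,\qquad t_1\le t\le\min\{t_1+h,S\}.
\end{equation}

\emph{Step 4: the local times almost cancel.} Taylor's formula gives $|\ip e{\nabla\hat r(y)}|\le|\zeta|/|x-y|+C|x-y|$. By the definition of $\Sigma$, up to time $\tau$ we thus have $|\Sigma^T\nabla\zeta|\le C(R^\alpha+|\zeta|/R)$. Further,
\[
d\zeta=\LL\zeta\,dt+\sqrt2\ip{\Sigma^T\nabla\zeta}{dW}+dL-dL',
\]
where $|\LL\zeta|\le C$, $|\zeta|\le CR$ and $\zeta(dL-dL')\le0$. Since $\zeta_0=0$,
\[
\E\zeta_{t\wedge\tau}^2\le C\int_0^t\big(R^\alpha\cdot R^\alpha+R^{-2}\E\zeta^2_{t'\wedge\tau}\big)dt',
\]
where we used $2|\zeta|\le R^2+\zeta^2/R^2$. As $S\le R^2$, Gronwall's lemma yields
\begin{equation}\label{zeta}
\|\zeta_{t\wedge\tau}\|_2\le CR^{1+\alpha},\qquad t\le S.
\end{equation}

Let $\Gamma(t,x,y)$ be continuous and bounded by $C$ for $(t,x),(t,y)\in\mathcal T$, and $\alpha$-H\"older continuous in $(x,y)$ with constant $CR^{-\alpha}$. We claim that, for every stopping time $\tau'\le\tau$,
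\begin{equation}\label{cancel}
\E\Big|\int_0^{\tau'}\Gamma(t,X_t,Y_t)\,(dL_t-dL_t')\Big|\le CR^{1+\kappa}.
\end{equation}
Divide time by $R^2$ and apply Lemma \ref{average} with $H=\Gamma(t,X,Y)$, first to $\xi=r(X)/R$ and then to $\xi=r(Y)/R$. Its assumptions follow from \eqref{rX} and \eqref{forecast}, on evaluating $\Gamma$ and $q$ along $\hat X$ and $\hat Y$. For the kernel $j_\eps$ of that lemma we have $j_\eps(r/R)=j_\eps(\hat r/R)$. Hence
\[
\big|q(t,X)j_\eps(r(X)/R)-q(t,Y)j_\eps(r(Y)/R)\big|\le C\eps^{-2}(R^\alpha+|\zeta_t|/R).
\]
By \eqref{zeta}, the left-hand side of \eqref{cancel} is at most $CR(\eps^{\alpha/4}+\eps^{-2}R^\alpha)$. The choice $\eps=R^{\alpha/3}$ proves the claim.

\emph{Step 5: the distance between the particles.} By \eqref{expansion}, the boundary terms in It\^o's formula for $\bar w_t\rho_t$ equal $\Gamma\,(dL-dL')$, where
\[
\Gamma(t,x,y)=\bar w_t\,a(x)\frac{\ip{x-y}{v(t,x)}}{\max\{|x-y|,R/2\}},
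\]
up to an error bounded by $CR^\alpha(dL+dL')$. By \eqref{Lrho} and \eqref{tube}, the drift satisfies
\[
\bar w(\LL\rho-\bar c\rho)\le CR^{\alpha-1}+CR^{3/2}\bar c.
\]
Let $N_t=\sqrt2\int_0^{t\wedge\tau}\bar w\ip{\Sigma^T\nabla\rho}{dW}$. From \eqref{L} and \eqref{cancel} we obtain
\begin{equation}\label{super}
\E\big(\bar w_{\tau'}\rho_{\tau'}-R-N_{\tau'}\big)^+\le CR^{1+\kappa}
\end{equation}
for every stopping time $\tau'\le\tau$. In particular,
\begin{equation}\label{mean}
\E[\bar w_\tau\rho_\tau-R]\le CR^{1+\kappa}.
\end{equation}

Let $\mathcal G$ be the event that $\rho_\tau\in\{R/2,2R\}$ or $Z_\tau=0$. We claim that, for small $\ell_0$,
\begin{equation}\label{gain}
\E[1-\bar w_\tau+\bar w_\tau\one_{\mathcal G}]\ge p_0.
\end{equation}
The integrand equals $1$ on $\mathcal G$. By \eqref{near}, outside $\mathcal G$ and an event of probability at most $CR$, we have $\tau=S$ and $|X_S-\theta_S|<\sqrt R$. There are three cases, according to which quantity in \eqref{clocks} has reached $1$.

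If it is the third, then $X_\tau\in\mathcal K$ forces $\PP(\mathcal G)\ge1-CR$. If it is the second, then $1-\bar w_S=1-e^{-1}>1/2$. In both cases \eqref{gain} follows.

Otherwise $S=R^2$, and \eqref{noise} gives $\langle N\rangle_\tau\ge e^{-2}R^2/C_0$ on $\{\tau=S\}$. Apply \eqref{super} at the minimum of $\tau$ and the first time when $N=-2R$. This shows that $\PP(\min N\le-2R)\le CR^\kappa$. On the other hand, $N$ is a time changed Brownian motion, so that $\PP(\tau=S,\ \min N>-2R)\le1-2p_0$. Hence $\PP(\mathcal G)\ge2p_0-CR^\kappa$, and \eqref{gain} follows again.

\emph{Step 6: the discounted value of $U$ is almost constant.} Put
\[
A_t=\int_0^tc(t',X)\,dt'+\int_0^t\hat\gamma(t',X)\,dL,\qquad w_t=e^{-A_t}\le1.
\]
Define $A'$, $w'$ in the same way from $Y$, and $\tilde A$ from $\tilde Y$. Condition (c) says that $\ip v{\nabla U}\ge\hat\gamma U$ and $\ip v{\nabla V}\le\hat\gamma V$ on the boundary. So It\^o's formula and \eqref{back} give
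\begin{equation}\label{FK}
\E[w_\tau U_\tau]\ge U_0-CR^2,\qquad\E[w'_\tau V_\tau]\le V_0+CR^2.
\end{equation}
By \eqref{tube} and \eqref{L},
\begin{equation}\label{weights}
\E|w_\tau-\bar w_\tau|\le\E|A_\tau-\bar A_\tau|\le C\sqrt R.
\end{equation}

Fix $t\in[0,S]$ and $x\in\Ob$ with $U(t,x)\ge0$. For every $y\in\Ob$,
\[
U(t,x)\le V(t,y)+m+C(R+|x-y|)/\ell.
\]
This follows from \eqref{max} if $\rho\le2\ell$, and from $U\le1$ otherwise. We take $y=\tilde Y_t$, multiply by $\Pi=\exp(-\tilde A_t-2Mt)\one_{\{t\le\tilde\tau\}}$, and take expectations. By \eqref{back} and $V\ge0$, we have $\E[\Pi V(t,\tilde Y_t)]\le V_0$. Arguing as for \eqref{weights}, and using \eqref{near} for $\tilde Y$, we have $\E\Pi\ge\bar w_t-C\sqrt R$. Since $V_0+m\le U_0+kR$, we arrive at
\[
\bar w_tU(t,x)\le U_0+C\sqrt R+C(R+|x-\theta_t|)/\ell.
\]
Evaluate this deterministic inequality at $(\tau,X_\tau)$. By \eqref{near}, \eqref{weights} and $R\le z$, we get $\E(w_\tau U_\tau-U_0)^+\le C\sqrt z$. Together with \eqref{FK}, this gives
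\begin{equation}\label{osc}
\E|w_\tau U_\tau-U_0|\le C\sqrt z.
\end{equation}

\emph{Step 7: conclusion.} We estimate $\E[w_\tau Z_\tau]$ from both sides, omitting the subscript $\tau$. Put $\mathcal E=\ell^\kappa z^{1+\kappa}$. Each of $R^{1+\kappa}/\ell$, $R\sqrt z$ and $z\sqrt R$ is at most $\mathcal E$.

By Hypothesis \ref{H1}(ii) and \eqref{tube}, $|c(t,X)-c(t,Y)|\le C+4MC_0R\bar c_t$. Using \eqref{cancel} with $\Gamma=\hat\gamma(t,x)$, and $\bar A\le2(1-\bar w)$, we find
\[
(A'-A)^+\le8MC_0R(1-\bar w)+\Theta,\qquad\Theta\ge0,\quad\E\Theta\le CR^{1+\kappa}.
\]
Since $V\le2U$, $R\le2\rho$ and $k=32MC_0$,
\[
(w-w')V\le2(A'-A)^+wU\le k\rho(1-\bar w)\,wU+2\Theta.
\]
Hence $wZ\ge wU-w'V+k\bar w\rho\,wU-2\Theta$. By \eqref{FK} and \eqref{osc},
\begin{equation}\label{lower}
\E[wZ]\ge Z_0+kU_0\,\E[\bar w\rho-R]-C\mathcal E.
\end{equation}

For the upper bound let $g_0=\kappa z^{1+\kappa}/128$. By \eqref{Phi}, the tangent line to $\Phi$ at $z$ exceeds $\Phi$ by at least $g_0$ at $z/2$ and at $2z$. It is also at least $z/4\ge g_0$ on $[z/2,2z]$. So \eqref{max} and the definition of $\mathcal G$ give
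\[
Z\le m+2Mz^2+K'|\zeta|/\ell+K\big[\Phi(z)+\Phi'(z)(\rho/\ell-z)-g_0\one_{\mathcal G}\big].
\]
We multiply by $w\le1$. The square bracket lies in $[0,2z]$, so by \eqref{weights} we may replace $w$ with $\bar w$ in front of it, at a cost of $C\mathcal E$ in expectation. The product of $\bar w$ and the bracket equals
\[
\Phi(z)+\Phi'(z)(\bar w\rho-R)/\ell-(1-\bar w)(\Phi(z)-z\Phi'(z))-g_0\bar w\one_{\mathcal G}.
\]
Since $\Phi(z)-z\Phi'(z)\ge g_0$, estimate \eqref{gain} yields
\begin{equation}\label{upper}
\E[wZ]\le Z_0+2Mz^2+K\ell^{-1}\Phi'(z)\,\E[\bar w\rho-R]-Kg_0p_0+C\mathcal E.
\end{equation}
Comparing \eqref{lower} with \eqref{upper}, and using \eqref{mean}, we obtain
\[
4MC_0z^{1+\kappa}=Kg_0p_0\le2Mz^2+\Lambda\,\E[\bar w\rho-R]+C\mathcal E\le(2M+C\ell^\kappa)z^{1+\kappa}.
\]
This is false for small $\ell_0$. Proposition \ref{two} is proved.\qed

\section{Examples}\label{s4}

In all the examples $\gamma\ge0$, and Hypothesis \ref{H0}(iii) is checked with
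\begin{equation}\label{lyap}
\varphi=\sqrt{1+|x|^2}+N(\|\hat r\|_\infty-\hat r),
\end{equation}
which satisfies $\B\varphi\ge0$ for large $N$.

\begin{example}
In $\Om=\{(x',x_d):x_d>0\}$ let $\A=\Delta-|x'|^{2n}\ip{x'}{\nabla_{x'}}$, with $n\in\mathbb N$. The drift is dissipative and tangential, and $\A\varphi$ is bounded from above. Hence \eqref{GE} holds for every $\B(t)$ as in Hypothesis \ref{H0}(ii) and (O) with $\gamma\ge0$. The gradient estimates of \cite{AL} apply to this operator only under Neumann conditions.
\end{example}

The counterexamples are autonomous and have smooth coefficients. They all come from the following construction. Let $\mathcal O$ be a domain with uniformly smooth boundary. Let $\A_n$ be autonomous operators with coefficients in $C_b^\infty(\overline{\mathcal O})$, with $c_n\ge0$ and constant $Q_n\ge{\rm Id}$. Let the $\B_n$ be either all of Dirichlet type, or of the form $\ip\beta\nabla+\gamma_n$. Here $\beta$ is a fixed uniformly oblique unit field, $\beta,\gamma_n\in C_b^\infty$ and $0\le\gamma_n\le1$.

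Let $N_n\ge1$ bound the coefficients of $\A_n$. Choose a smooth, locally finite partition of unity $(\chi_n)$ on $\R$ such that $\chi_1=1$ on $(-\infty,0]$, each $\chi_n$ equals $1$ on an interval of length one, at most two of them are nonzero at any point, and $|\chi_n'|\le1/N_n$. On $\Om=\R\times\mathcal O$, with first variable $x_0$, define
\[
\A=D_{00}+\sum_n\chi_n(x_0)\A_n,\qquad\B=\sum_n\chi_n(x_0)\B_n.
\]
The coefficients of $\A$ have bounded $x_0$-derivatives and are $O(1+|x_0|)$. So Hypotheses \ref{H0} hold, with the function \eqref{lyap}, and $\eta\equiv1$. If the $\A_n$ satisfy \eqref{AL} uniformly in $n$, then so does $\A$, with the same $L_4$. Uniform one-sided bounds on the normal component of the drift are inherited as well.

\begin{lemm}\label{glue}
Suppose that $v_n\in C^2(\overline{\mathcal O})$ satisfy $\B_nv_n=0$,
\[
\sup_n(\|v_n\|_\infty+\|\A_nv_n\|_\infty)<+\infty\quad\text{and}\quad\sup_n\|\nabla v_n\|_\infty=+\infty.
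\]
Then \eqref{GE} fails for $(\A,\B)$, for every $T>s$.
\end{lemm}

\begin{proof}
Write $G(t)=G_\B(s+t,s)$, and suppose that \eqref{GE} holds with $T=s+t_0$. Let $u\in C^2(\Ob)$ satisfy $\B u=0$, with $u$ and $\A u$ bounded. The maximum principle gives $\|G(t)u-u\|_\infty\le t\|\A u\|_\infty$. With $t_i=2^{-i}t_0$ we have
\[
u=G(t_0)u+\sum_{i\ge1}G(t_i)\big(u-G(t_i)u\big).
\]
Hence $\|\nabla u\|_\infty\le C'(\|u\|_\infty+\|\A u\|_\infty)$, with $C'$ independent of $u$. Take $u=\vartheta_n(x_0)v_n$, where the $\vartheta_n$ are translates of a fixed bump function, supported in $\{\chi_n=1\}$. This gives a contradiction.
\end{proof}

In Examples \ref{exD}--\ref{exQ} we have $c=0$, and \eqref{AL} holds. We use the classical fact that $v-\A_nv=g$, $\B_nv=0$ has a unique solution in $C_b^2(\overline{\mathcal O})$ for each $g\in C_b^\infty(\overline{\mathcal O})$, together with the comparison principle for bounded functions.

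\begin{example}[Dirichlet condition, inward drift]\label{exD}
Take $\mathcal O=(0,+\infty)$, $\A_n=D^2+nD$ and $v_n=1-e^{-nx}$. Then $\A_nv_n=0$ and $v_n'(0)=n$, so \eqref{GE} fails. This phenomenon was already observed in \cite{FMP}.
\end{example}

\begin{example}[Neumann condition, outward drift]\label{exN}
Let $\mathcal O=\{x\in\R^2:|x|>1\}$, let $\vartheta$ be the polar angle, and let $\A_n=\Delta+\ip{b_n}\nabla$ with
\[
b_n=n\nabla\big(\sin^2\vartheta-N(2|x|-\log|x|)\big).
\]
The Hessian of $2|x|-\log|x|$ is at least $|x|^{-2}{\rm Id}$, while that of $\sin^2\vartheta$ is $O(|x|^{-2})$. So $J_xb_n\le0$ for a suitable $N$, and $\ip{b_n}{\nabla r}<0$. The functions
\[
v_n=\int_0^{\sqrt n\sin\vartheta}e^{-y^2}dy
\]
satisfy the Neumann condition, and $\A_nv_n=-|x|^{-2}\sqrt n\sin\vartheta\,e^{-n\sin^2\vartheta}$ is uniformly bounded. Since $|\nabla v_n(1,0)|=\sqrt n$, \eqref{GE} fails. Thus the lower bound on $\ip b{\nabla r}$ cannot be omitted from (N) or from (O).
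\end{example}

\begin{example}[Robin and oblique conditions, inward drift]\label{exR}
Let $\mathcal O=\{x\in\R^2:x_2>0\}$. Let $\Psi$ be smooth and convex, with $\Psi=0$ on $(-\infty,0]$ and $\Psi'=1$ on $[1,+\infty)$. Put
\[
\Psi_n=\Psi(nx_1-n^2x_2),\qquad\A_n=\Delta-\ip{\nabla\Psi_n}\nabla.
\]
The drift is dissipative and $\ip{b_n}{\nabla r}\ge0$. Parts (a) and (b) show that the upper bound in (O) cannot be omitted, even for a boundary operator with constant coefficients in a halfspace.

(a) Let $\B_n=-D_2+1$, and solve $v_n-\A_nv_n=1$, $\B_nv_n=0$. By comparison, $1-\frac12e^{-x_2}\le v_n\le1$. For $\psi\in C_c^\infty(\overline{\mathcal O})$,
\[
\int_{\mathcal O}\big(\ip{\nabla v_n}{\nabla\psi}+(v_n-1)\psi\big)e^{-\Psi_n}dx+\int_{\partial\mathcal O}v_n\psi\,e^{-\Psi_n}dx_1=0.
\]
Suppose that the gradients are uniformly bounded. Then a subsequence converges locally uniformly, with weakly$^*$ convergent gradients, to a Lipschitz function $v\ge1/2$. Now $e^{-\Psi_n}$ tends to $1$ in $\mathcal O$, and to $\one_{\{x_1\le0\}}$ on $\partial\mathcal O$. Therefore
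\begin{equation}\label{jump}
\int_{\mathcal O}\big(\ip{\nabla v}{\nabla\psi}+(v-1)\psi\big)dx+\int_{-\infty}^0(v\psi)(x_1,0)\,dx_1=0.
\end{equation}
Take $\psi=\vartheta_\eps(|x|)x_1/|x|^2$, where $\vartheta_\eps\ge0$ is a standard cutoff, equal to $1$ on $[2\eps,1]$ and supported in $[\eps,2]$. Then $D_2\psi=0$ on $\partial\mathcal O$. Moreover, $\psi$ is harmonic for $2\eps<|x|<1$, and $\Delta\psi=O(\eps^{-3})$ for $|x|\le2\eps$. Since $v$ is Lipschitz continuous,
\[
\int_{\mathcal O}\ip{\nabla v}{\nabla\psi}\,dx=-\int_{\mathcal O}(v-v(0))\Delta\psi\,dx=O(1)\qquad\text{as }\eps\to0.
\]
Also $\int_{\mathcal O}|\psi|=O(1)$. But the last integral in \eqref{jump} is at most $\frac12\log(2\eps)$, a contradiction. So Lemma \ref{glue} applies.

(b) Add a variable $x_3$, and consider $\A_n+D_{33}$ on $\mathcal O\times\R$ with the condition $D_2u=\frac14D_3u$. The solution of $u-(\A_n+D_{33})u=2e^{ix_3}$ has the form $e^{ix_3}v_n(x_1,x_2)$, with $|v_n|\le2$. Here $2v_n-\A_nv_n=2$ in $\mathcal O$ and $D_2v_n=\frac i4v_n$ on $\partial\mathcal O$. As $|D_2v_n|\le1/2$ there, comparison gives ${\rm Re}\,v_n\ge1-\frac12e^{-x_2}$. The argument in (a) applies, with $2(v-1)$ in place of $v-1$ and a factor $i/4$ in the boundary term. We then use Lemma \ref{glue} for the real or the imaginary parts of $e^{ix_3}v_n$.

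(c) Take $\A_n=\Delta$ and $\B_n=-D_2+e^{-\Psi(nx_1)}$. The argument in (a) leads again to \eqref{jump}. Hence \eqref{GE} can fail for the Laplacian in a halfspace with a smooth Robin coefficient $0<\gamma\le1$, as stated in Remark \ref{compare}.
\end{example}

\begin{example}[Anisotropic diffusion]\label{exQ}
Let $\mathcal O=\{x\in\R^2:|x_2|<h(x_1)\}$ with $h=2-e^{-x_1^2}$. Take $\A_n=D_{11}+nD_{22}$, with Neumann conditions. Put $w_0=\tanh x_1$ and solve $v_n-\A_nv_n=w_0-w_0''$. Then $v_n$ is odd in $x_1$. For $x_1\ge0$ we have $\partial_\nu w_0\le0$, whence $v_n\ge w_0$ there.

Given $\eps\in(0,1/2)$, choose a smooth function $P$ on $[\eps,1]$ with
\[
P'>0,\qquad P(\eps)<0,\qquad P(2\eps)=\tfrac12,\qquad P(1)<\tanh1.
\]
Let $w=P(x_1)+Nx_2^2/n$, where $2N=1+\|P''\|_\infty$. For large $n$, in $\mathcal O\cap\{\eps\le x_1\le1\}$ we have $w-\A_nw\le0\le w_0-w_0''$. On $\partial\mathcal O$ the derivative $\partial_\nu w$ has the sign of $-h'P'+2Nh/n<0$. Finally, $w\le v_n$ for $x_1\in\{\eps,1\}$. Therefore $v_n(2\eps,0)\ge1/2$ for large $n$, while $v_n(0,0)=0$. So \eqref{GE} fails although $b=0$, and the condition $|Q|\le M\eta$ cannot be omitted from (N) or from (O).
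\end{example}

\begin{example}[The range $L_4\le1$ is optimal]\label{exL}
Let $1<L<L_4$. Put $g(y)=Ly-(L-1)n^{-1}\arctan(ny)$, so that $1\le g'\le L$, and
\[
P(y)=y\exp\int_{|y|}^1\Big(\frac1{y'}-\frac1{g(y')}\Big)dy',\qquad|y|\le1.
\]
The function $P$ is smooth and odd, $P'>0$, $gP'=P$ and $P(1)=1$. Moreover $P'(0)\to+\infty$ as $n\to+\infty$, by Fatou's lemma. With $y=\tanh x$ let $u(x)=P(y)$. Then $u''/u'=H(y)$ for a function $H$ that is smooth on $[-1,1]$, with $H(-1)=2$. Define
\[
c=N(1-y^2),\qquad b=Ng(y)-H(y).
\]
Then $u''+bu'-cu=0$ and $|c'|\le2c$. Also $b'\le(L+\|H'\|_\infty/N)c\le L_4c$, if $N=N(n)$ is large.

Choose $x_n$ such that $b<0$ and $|u'|+|u''|+|bu'|+c\le1$ on $(-\infty,x_n+3]$. Fix a smooth nondecreasing $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. On $\mathcal O=(0,+\infty)$ let $\A_n=D^2+b_nD-c_n$, where
\[
b_n(x)=\vartheta(x-2)b(x+x_n),\qquad c_n(x)=c(x+x_n),
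\]
and let $v_n(x)=\vartheta(x-1)u(x+x_n)$. We still have $b_n'\le L_4c_n$, and $b_n=0$, $c_n\le1$ near the boundary. The functions $v_n$ vanish near the boundary and satisfy the assumptions of Lemma \ref{glue}. Hence, for every $L_4>1$, \eqref{GE} can fail under Dirichlet, Neumann or Robin conditions, even when the coefficients are bounded near $\partial\Om$.
\end{example}

\appendix
\section{Technical results}

\begin{lemm}\label{geo}
Let $\mu=1+\|D^2\hat r\|_\infty$. There is $\delta_0>0$ such that points with $|x-y|\le\delta_0$ are joined by a unique minimizing geodesic $\omega:[0,1]\to\R^d$. On this set $\rho^2$ is of class $C^2$, with bounded second derivatives, and for $x\ne y$
\begin{equation}\label{expansion}
\nabla\rho=a(x)\nabla|x-y|+O(|x-y|),\qquad D^2\rho=a(x)D^2|x-y|+O(1).
\end{equation}
If $x,y\in\Ob$ are distinct, then $\omega((0,1))\subset\Om$.
\end{lemm}

\begin{proof}
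The metric is comparable with the Euclidean one. So minimizing geodesics exist and satisfy $|\dot\omega|\le C|x-y|$ and
\[
\ddot\omega=2\mu\ip{\nabla\hat r(\omega)}{\dot\omega}\dot\omega-\mu|\dot\omega|^2\nabla\hat r(\omega).
\]
Write this boundary value problem as a fixed point equation in $C^1([0,1])$, by means of the Green function of the second derivative. The right-hand side is quadratic in $\dot\omega$, with coefficients in $C_b^1$. For small $\delta_0$ the fixed point map is thus a contraction on the curves with $|\dot\omega|\le C\delta_0$, and it is of class $C^1$ in $(\omega,x,y)$. Hence $\omega$ is unique and depends in a $C^1$ way on $(x,y)$. Moreover $\dot\omega=y-x+O(|x-y|^2)$, and the derivatives of the remainder with respect to $(x,y)$ are $O(|x-y|)$. The first variation formula gives
\[
\nabla\rho^2=2\big(-a(x)^2\dot\omega(0),\,a(y)^2\dot\omega(1)\big),\qquad
\nabla\rho=\Big(-a(x)\frac{\dot\omega(0)}{|\dot\omega(0)|},\,a(y)\frac{\dot\omega(1)}{|\dot\omega(1)|}\Big).
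\]
The assertions on $\rho$ follow from these formulas and their derivatives.

If the last assertion failed, $\hat r\circ\omega$ would have a nonpositive minimum in $(0,1)$. At that point $|\nabla\hat r|=1$ and $\ip{\nabla\hat r}{\dot\omega}=0$. Hence $(\hat r\circ\omega)''=\ip{D^2\hat r\,\dot\omega}{\dot\omega}-\mu|\dot\omega|^2<0$, which is impossible.
\end{proof}

\begin{lemm}\label{weak}
Let $\mathbf b$, $\boldsymbol\sigma$ and finitely many vector fields $\mathbf v_i$ be bounded and continuous on $[0,S]\times\R^n$. Let $r_i\in C_b^2(\R^n)$ satisfy $r_i(\mathbf x)\ge0$. Assume that $\ip{\mathbf v_i}{\nabla r_l}=\delta_{il}$ in $[0,S]\times\mathcal D$, where $\mathcal D$ is an open neighbourhood of $\mathbf x$. Then
\[
d\mathbf X=\mathbf b\,dt+\boldsymbol\sigma\,dW+\sum_i\mathbf v_i\,dL^i,\qquad\mathbf X_0=\mathbf x,
\]
has a weak solution, with continuous nondecreasing $L^i$, such that up to the exit time from $\mathcal D$ we have $r_i(\mathbf X)\ge0$ and $L^i$ increases only when $r_i(\mathbf X)=0$.
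\end{lemm}

\begin{proof}
Couple the equation with the requirement that $y^i+L^i$ be the Skorokhod decomposition of
\[
y^i_t=r_i(\mathbf x)+\int_0^t\Big(\ip{\mathbf b}{\nabla r_i}+\tfrac12{\rm Tr}(\boldsymbol\sigma\boldsymbol\sigma^TD^2r_i)\Big)dt'+\int_0^t\ip{\boldsymbol\sigma^T\nabla r_i}{dW}.
\]
If all the coefficients are frozen at the last point of a time grid, this system is solved step by step. By Skorokhod's lemma, the increments of $(\mathbf X,y,L,W)$ over intervals of length $h$ are $O(\sqrt h)$ in every $L^p$, uniformly in the grid. So the laws are tight as the mesh tends to zero. Every limit point solves the coupled system, by the continuity of the coefficients and of the Skorokhod map, and by the convergence theorem for stochastic integrals \cite[Thm.~2.2]{KuP}. That theorem applies because the integrands converge jointly with the integrators, which are Brownian motions or nondecreasing processes bounded in $L^1$. Finally, It\^o's formula gives $r_i(\mathbf X)=y^i+L^i$ up to the exit time.
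\end{proof}

For the last lemma put $p=8/\alpha$ and $n=\lceil p\rceil$. Fix a function $j\in C_c^\infty((0,1))$, necessarily of variable sign, with $\int j=1$ and $\int y^ij(y)\,dy=0$ for $1\le i<n$. Set $j_\eps(y)=\eps^{-1}j(y/\eps)$.

\begin{lemm}\label{average}
Let $N\ge1$, let $B$ be an $(\F_t)$-Brownian motion and let $\tau\le1$ be a stopping time. Suppose that, on $[0,\tau]$,
\[
d\xi=g\,dt+\sqrt{2q}\,dB+dL,\qquad\xi\ge0,
\]
where $L$ is continuous, nondecreasing, starts from $0$ and increases only when $\xi=0$. Let $g,q,H$ be continuous adapted processes with $|g|,|H|\le N$ and $1/N\le q\le N$.

Assume that for all $s\in[0,1]$ and $h\in(0,2]$ there are jointly measurable processes $\hat q,\hat H$ on $[s,s+h]$, which are $\F_s$-measurable and obey the same bounds, such that
\[
\big\|(|q_t-\hat q_t|+|H_t-\hat H_t|)\one_{\{t<\tau\}}\big\|_p\le Nh^{\alpha/2},\qquad t\in[s,s+h].
\]
Then, with $C=C(N,\alpha)$,
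\[
\E\Big|\int_0^\tau H\,dL-\int_0^\tau Hq\,j_\eps(\xi)\,dt\Big|\le C\eps^{\alpha/4},\qquad0<\eps\le1.
\]
\end{lemm}

Note that no modulus of continuity in time is required of $H$ or $q$.

\begin{proof}
\emph{Step 1.} Let $f$ be continuous and supported in $[-1,3]$. Put $f_\eps(y)=\eps^{-1}f(y/\eps)$ and $P(y)=\int_y^\infty(y'-y)f_\eps(y')\,dy'$. It\^o's formula gives, for $t\le\tau$,
\[
\int_0^tqf_\eps(\xi)\,dt'=L_t\int_0^\infty f+P(\xi_t)-P(\xi_0)-\int_0^tP'(\xi)\big(g\,dt'+\sqrt{2q}\,dB\big).
\]
On $[0,+\infty)$ we have $|P|\le C\eps$ and $|P'|\le C$. Since $\E L_\tau\le C$, the choice $f\ge\one_{[0,2]}$ yields
\begin{equation}\label{occ}
\int_0^1\PP(t<\tau,\ \xi_t\le2\eps)\,dt\le C\eps.
\end{equation}
Now take $f=j$. By \eqref{occ}, the processes $\int_0^tqj_\eps(\xi)\,dt'$ converge to $L$ uniformly on $[0,\tau]$ in probability, and their total variations are bounded in $L^1$. Approximating $H$ uniformly by step processes, we see that $\int_0^\tau Hqj_\eps(\xi)\,dt\to\int_0^\tau H\,dL$ in probability. By Fatou's lemma and a dyadic summation, it is enough to prove that
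\begin{equation}\label{dyadic}
\E\Big|\int_0^\tau Hq\,\psi(\xi)\,dt\Big|\le C\eps^{\alpha/4},\qquad\psi=j_\eps-j_{\eps/2}.
\end{equation}

\emph{Step 2.} Let $h=\eps^{2-\alpha/2}$. For $t\in[h,1]$ put $s=s(t)=(\lfloor t/h\rfloor-1)h$, so that $h\le t-s<2h$. Let $\hat q,\hat H$ correspond to the interval $[s,s+2h]$. On $\{s<\tau\}$ let $\hat\xi$ be the Skorokhod reflection of $\xi_s+\int_s^\cdot\sqrt{2\hat q}\,dB$. Skorokhod's lemma and the Burkholder--Davis--Gundy inequality give
\[
\|(\xi_t-\hat\xi_t)\one_{\{t<\tau\}}\|_p\le Ch^{(1+\alpha)/2}\le C\eps^{1+\alpha/2}.
\]
Also $h^{\alpha/2}\le\eps^{\alpha/2}$ and $p\alpha/4=2$. By Markov's inequality, on $\{t<\tau\}$ and outside an event of probability at most $C\eps^2$,
\[
|\xi_t-\hat\xi_t|\le\eps^{1+\alpha/4},\qquad|H_tq_t-\hat H_t\hat q_t|\le\eps^{\alpha/4}.
\]
Put $\Theta_t=\one_{\{s<\tau\}}\hat H_t\hat q_t\psi(\hat\xi_t)$. When these inequalities hold,
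\[
|H_tq_t\psi(\xi_t)-\Theta_t|\le C\eps^{\alpha/4-1}\one_{\{\xi_t\le2\eps\}},\qquad|\Theta_t|\le C\eps^{-1}\one_{\{\xi_t\le2\eps\}}.
\]
In any case $|\psi|\le C/\eps$. The times with $t<h$ or $s(t)<\tau\le t$ form a set of length at most $3h$. Since $h/\eps\le\eps^{\alpha/2}$, estimate \eqref{occ} gives
\begin{equation}\label{replace}
\E\Big|\int_0^\tau Hq\psi(\xi)\,dt-\int_h^1\Theta_t\,dt\Big|\le C\eps^{\alpha/4},\qquad\int_h^1\E\Theta_t^2\,dt\le\frac C\eps.
\end{equation}

\emph{Step 3.} Conditionally on $\F_s$, the variable $\hat\xi_t$ has the law of the modulus of a Gaussian variable with variance $2\int_s^t\hat q\ge2h/N$. The $n$-th derivative of its density on $[0,+\infty)$ is therefore bounded by $Ch^{-(n+1)/2}$. The function $\psi$ is supported in $[0,\eps]$, has bounded $L^1$-norm, and annihilates the polynomials of degree less than $n$. Hence
\[
|\E[\Theta_t\mid\F_{s(t)}]|\le C\eps^nh^{-(n+1)/2}=C\eps^{(n+1)\alpha/4-1}\le C\eps.
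\]
The variables $\Theta_t^0=\Theta_t-\E[\Theta_t\mid\F_{s(t)}]$ are $\F_t$-measurable, so $\Theta^0_t$ and $\Theta^0_{t'}$ are orthogonal when $|t-t'|\ge2h$. Consequently
\[
\E\Big(\int_h^1\Theta_t^0\,dt\Big)^2\le4h\int_h^1\E\Theta_t^2\,dt\le\frac{Ch}\eps\le C\eps^{\alpha/2}.
\]
Together with \eqref{replace}, this proves \eqref{dyadic}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} L. Angiuli, L. Lorenzi, \emph{Non autonomous parabolic problems with unbounded coefficients in unbounded domains}, Adv. Differential Equations 20 (2015), 1067--1118; arXiv:1410.6586.
\bibitem{BF} M. Bertoldi, S. Fornaro, \emph{Gradient estimates in parabolic problems with unbounded coefficients}, Studia Math. 165 (2004), 221--254.
\bibitem{BFL} M. Bertoldi, S. Fornaro, L. Lorenzi, \emph{Gradient estimates for parabolic problems with unbounded coefficients in non convex unbounded domains}, Forum Math. 19 (2007), 603--632.
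\bibitem{CL} L.-J. Cheng, F.-Y. Lin, \emph{Gradient estimates for Neumann semigroups on manifolds with boundary under unbounded curvature conditions}, arXiv:2606.31491.
\bibitem{CTT} L.-J. Cheng, A. Thalmaier, J. Thompson, \emph{Functional inequalities on manifolds with non-convex boundary}, arXiv:1711.04307.
\bibitem{DP} G. Da Prato, E. Priola, \emph{Gradient estimates for SDEs without monotonicity type conditions}, arXiv:1803.03846.
\bibitem{FMP} S. Fornaro, G. Metafune, E. Priola, \emph{Gradient estimates for Dirichlet parabolic problems in unbounded domains}, J. Differential Equations 205 (2004), 329--353.
\bibitem{FP} N. Fournier, J. Printems, \emph{Absolute continuity for some one-dimensional processes}, Bernoulli 16 (2010), 343--360.
\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.
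\bibitem{KP} N.V. Krylov, E. Priola, \emph{Elliptic and parabolic second-order PDEs with growing coefficients}, Comm. Partial Differential Equations 35 (2010), 1--22.
\bibitem{KuP} T.G. Kurtz, P. Protter, \emph{Weak limit theorems for stochastic integrals and stochastic differential equations}, Ann. Probab. 19 (1991), 1035--1070.
\bibitem{PP} A. Porretta, E. Priola, \emph{Global Lipschitz regularizing effects for linear and nonlinear parabolic equations}, J. Math. Pures Appl. 100 (2013), 633--686.
\bibitem{PW} E. Priola, F.-Y. Wang, \emph{Gradient estimates for diffusion semigroups with singular coefficients}, J. Funct. Anal. 236 (2006), 244--264.
\bibitem{W07} F.-Y. Wang, \emph{Estimates of the first Neumann eigenvalue and the log-Sobolev constant on non-convex manifolds}, Math. Nachr. 280 (2007), 1431--1439.
\bibitem{W23} F.-Y. Wang, \emph{Distribution dependent reflecting stochastic differential equations}, arXiv:2106.12737.
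\end{thebibliography}

\end{document}
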